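\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof. }}
\newcommand{\done}{\hfill$\diamond$\medskip}

\begin{document}

\title{EVEN MULTIGRAPHS AND THE RANGE OF UNIVERSALITY OF HIGH MOMENTS OF WIGNER RANDOM MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the moments $m_{2s}=\E\Tr A^{2s}$ of an $n\times n$ real Wigner matrix with the moments $M_{2s}$ of the Gaussian Orthogonal Ensemble. Without assuming that the law of the entries is symmetric, we prove a non-asymptotic bound for $|m_{2s}/M_{2s}-1|$ and obtain a necessary and sufficient condition for universality. For a fixed law, $m_{2s}\sim M_{2s}$ for all $s=o(n)$ if and only if the law is sub-Gaussian. The same holds for all $s=O(n^{2/3})$ if and only if the tail decays faster than $\exp(-Kx^{4/3})$ for every $K$. When $s/n\to\tau>0$, we find an explicit non-universal limit of $m_{2s}/M_{2s}$. The formula holds for small $\tau$ for every sub-Gaussian law, and it holds for all $\tau$ if and only if the law is sharp sub-Gaussian.
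\end{abstract}

\section{Introduction}

High moments of a random matrix carry information about the edge of its spectrum. The higher the moment, the rarer are the events that determine it. We ask how high a moment of a Wigner matrix can be before it starts to depend on the law of the entries.

Let $a_{ij}$, $1\le i\le j\le n$, be independent copies of a real random variable $a$ with $\E a=0$ and $\E a^2=1$. Its law may depend on $n$, unless we call it \emph{fixed}. Fix $\sigma\in[0,\sqrt2]$ and consider the symmetric matrix $A$ with entries
\[
A_{ij}=\frac{a_{ij}}{\sqrt n}\quad(i<j),\qquad A_{ii}=\frac{\sigma a_{ii}}{\sqrt n}.
\tag{1.1}
\]
A Gaussian $a$ with $\sigma=\sqrt2$ gives the matrix $G$ of the Gaussian Orthogonal Ensemble (GOE). We write
\[
m_{2s}=\E\Tr A^{2s},\qquad M_{2s}=\E\Tr G^{2s},\qquad V_{2p}=\E a^{2p},\qquad \kappa_4=V_4-3 .
\]
The law is \emph{sub-Gaussian} if $V_{2p}\le(Kp)^p$ for some $K$ and all $p$. It is \emph{sharp sub-Gaussian} if $\E\ee^{wa}\le\ee^{w^2/2}$ for all real $w$. The Rademacher and uniform laws have the latter property.

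Wigner \cite{W} found the asymptotics of $m_{2s}$ for fixed $s$. F\"uredi and Koml\'os \cite{FK} allowed $s=o(n^{1/6})$. For symmetric sub-Gaussian laws, Sinai and Soshnikov \cite{SS} reached $s=o(n^{2/3})$, and Soshnikov \cite{S} reached $s=O(n^{2/3})$; see also Ruzmaikina \cite{R}. Khorunzhiy and Vengerovsky \cite{KV} found a class of walks missed by these arguments. For bounded symmetric $a$, $\sigma=1$ and $s^3/n^2\to\mu$, they proved that
\[
\limsup_{n\to\infty}\ \sqrt{\pi\mu}\;4^{-s}m_{2s}\le {\cal B}(6\mu^{1/2})\,\ee^{C\mu}.
\tag{1.2}
\]
Here ${\cal B}$ is a limiting exponential moment of the height of Dyck paths, later shown to be finite in \cite{KM}. Khorunzhiy extended this analysis to truncated entries with slightly more than twelve moments \cite{K1} and to dilute matrices \cite{K2}. Feldheim and Sodin \cite{FS} gave another approach to symmetric sub-Gaussian laws, which also yields upper bounds for larger $s$, with an unspecified constant in the exponent. Non-symmetric laws were studied by counting walks in \cite{PS,Ba}.

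Resolvent methods have since given the Tracy--Widom law under a necessary and sufficient condition \cite{EYY,LY}. For $s\gg n^{2/3}$, however, $m_{2s}$ is determined by events of probability $\exp(-cs^3/n^2)$. The tail comparison of Erd\H{o}s and Xu \cite{EX} reaches events of polynomially small probability. At the other end, the large deviation results of \cite{GH,AGH,CDG} correspond to $s$ of order $n$ and determine $m_{2s}$ up to a factor $\ee^{o(n)}$. To our knowledge, no asymptotic equivalent of $m_{2s}$ was known for $n^{2/3+\delta}\le s=O(n)$, even for Rademacher entries.

We prove that for every fixed sub-Gaussian law, symmetric or not,
\[
m_{2s}=M_{2s}\,\big(1+O(s/n)\big),\qquad s\le cn,
\tag{1.3}
\]
with constants depending on the law. This is a special case of a bound valid for arbitrary laws (Theorem 4.1), whose hypothesis is also necessary in the sense of Theorem 4.2. The range $s=o(n)$ of universality is maximal. Indeed, if $s/n\to\tau$, then $m_{2s}/M_{2s}\to\ee^{\Lambda(\tau)}$, where
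\[
\Lambda(\tau)=\kappa_4\,\tau\Big(\tau+\sqrt{1+4\tau^2}\Big)+(\sigma^2-2)\Big(\tau+\frac{\sqrt{1+4\tau^2}-1}{4}\Big).
\tag{1.4}
\]
This holds for small $\tau$ for every sub-Gaussian law, and for all $\tau$ exactly when the law is sharp sub-Gaussian (Theorem 5.1). For the other sub-Gaussian laws we do not determine the value of $\tau$ at which the formula first fails.

We do not classify the walks that contribute to $m_{2s}$. Instead we expand $m_{2s}$ around $M_{2s}$ in Hermite coefficients of $a$, so that only edges of multiplicity at least three, and loops, remain. The coefficients of this expansion are Gaussian averages. The key step bounds each of them by a moment of a slightly larger GOE matrix.

Several of our tools are known. The expansion itself is the classical Gram--Charlier series, and related comparisons of high moments appear in \cite{TV,BH}. Summation over connected components is the usual device for polymer gases; see \cite{KL} for a recent use with Wigner matrices. The parameter in Theorem 4.1 is modelled on Lata\l a's estimates for sums of independent variables \cite{L}. In Section 5 we use Stahl's theorem for Gaussian comparison, an idea due to Tropp \cite{T}, and an interpolation by mixtures as in \cite{KY}.

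Section 2 contains the expansion and the bound for its coefficients. Section 3 estimates the resulting sum over multigraphs. The universality theorems are stated and proved in Section 4, and Section 5 treats $s$ of order $n$. The Appendix gives an application to the tail of the spectral norm. In Sections 2--4, $n,s\ge2$, the letters $c,C$ denote absolute positive constants that may change from line to line, and
\[
\rho=s/n .
\]

\section{Even multigraphs}

\subsection{Expansion around the Gaussian ensemble}

An \emph{edge} is an unordered pair $e=\{i,j\}$ of elements of $\{1,\dots,n\}$; it is a \emph{loop} if $i=j$. A \emph{multigraph} is a family $\alpha=(\alpha_e)$ of non-negative integers, called multiplicities. We put $|\alpha|=\sum_e\alpha_e$ and denote by $d_i$ the degree of $i$, loops being counted twice. The vertices of $\alpha$ are those $i$ with $d_i>0$, and $\nu(\alpha)$ is the number of connected components. We call $\alpha$ \emph{even} if all its degrees are even; the multiplicities may be odd.

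For a deterministic symmetric matrix $B$, let $B^\alpha=\prod_eB_e^{\alpha_e}$ and
\[
\Phi(B)=\E\Tr(G+B)^{2s}=\sum_\alpha\Phi_\alpha B^\alpha .
\]
Expand the power and apply Wick's formula with $\E G_{ij}G_{pq}=(\delta_{ip}\delta_{jq}+\delta_{iq}\delta_{jp})/n$. In each term, the sum over the indices gives a power of $n$ times a product of traces of powers of $B$. Hence
\[
\Phi(B)=M_{2s}+\sum_{\bar l}c_{\bar l}\,P_{\bar l}(B),\qquad P_{\bar l}(B)=\prod_{i=1}^k\Tr B^{l_i},\qquad c_{\bar l}\ge0,
\tag{2.1}
\]
where $\bar l=(l_1,\dots,l_k)$ runs over the partitions of even integers $2\le l\le2s$. If $B^\alpha$ occurs in $P_{\bar l}$, then $\alpha$ is a union of $k$ closed walks. So it is even, $|\alpha|=l$ and $\nu(\alpha)\le k$.

Let $g$ be a standard Gaussian variable independent of $a$. Define
\[
h_e(m)=\E(a+\mathrm{i}g)^m\ \text{ if $e$ is not a loop},\qquad
h_e(m)=\E(\sigma a+\mathrm{i}\sqrt2\,g)^m\ \text{ if $e$ is a loop}.
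\]
For a non-loop, the values at $m=0,\dots,4$ are $1,0,0,\E a^3,\kappa_4$. For a loop, the values at $m=0,\dots,3$ are $1,0,\sigma^2-2,\sigma^3\E a^3$.

\head{Definition 2.1.} {\it A multigraph $\alpha$ is admissible if it is even, $|\alpha|\le2s$, and every non-zero multiplicity is at least $3$ on non-loops and at least $2$ on loops. A single non-loop of multiplicity $4$ and a single loop of multiplicity $2$ are called elementary.}

\head{Lemma 2.1.} {\it If $V_{2s}<\infty$, then}
\[
m_{2s}=\sum_{\alpha\ \mathrm{admissible}}\Phi_\alpha\,n^{-|\alpha|/2}\prod_eh_e(\alpha_e).
\tag{2.2}
\]
{\it The empty multigraph contributes $M_{2s}$.}

\pf Let $g'$ be a further independent standard Gaussian variable. All positive integer moments of $g'+\mathrm{i}g$ vanish. So for a non-loop $e$,
\[
\E a^j=\E(g'+a+\mathrm{i}g)^j=\sum_m\binom jm\,\E(g')^{j-m}\,h_e(m).
\]
Thus $\E A_e^j$ is obtained from the polynomial $\E(G_e+B_e)^j$ by replacing $B_e^m$ with $n^{-m/2}h_e(m)$. The same holds for loops. By independence and linearity, this rule applies to every polynomial in the entries of degree at most $2s$. The non-admissible terms vanish. \done

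\subsection{Rough bounds for the Gaussian moments}

We use the standard inequality \cite{DS}
\[
\Pb\{\|G\|\ge2+y\}\le2\ee^{-ny^2/4},\qquad y\ge0 .
\tag{2.3}
\]
It gives an absolute constant $C_0\ge1$ such that $\E\|G\|^p\le C_0^p$ for $1\le p\le8n$.

\head{Lemma 2.2.} {\it For $1\le j<2n$ we have $n\le M_{2j}\le nC_0^{2j}$ and $M_{2j+2}\le CM_{2j}$.}

\pf By Jensen's inequality, $M_{2j}/n\ge(M_2/n)^j\ge1$. The upper bound is clear. Next,
\[
\Tr G^{2j+2}\le C_0^4\Tr G^{2j}+n\|G\|^{2j+2}\mathbf 1\{\|G\|>C_0^2\}\le C_0^4\Tr G^{2j}+n\big(\|G\|/C_0\big)^{8n}.
\]
The mean of the last term is at most $n\le M_{2j}$. \done

\subsection{Adding vertices}

The next lemma is the main step. It is the reason why we need no precise information about $M_{2s}$.

\head{Lemma 2.3.} {\it Let $s\le n$, and let $\bar l$ be a partition of $l$ into $k$ parts. Then}
\[
c_{\bar l}\le C^l\,(\rho/k)^k\,M_{2s}.
\]

\pf Put $r=\lceil k/\rho\rceil\le2k/\rho$. Extend $G$ to a GOE matrix of size $n+r$ whose entries have the same variances $1/n$ and $2/n$:
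\[
H=\begin{pmatrix}G&X\\X^{T}&*\end{pmatrix}.
\]
We substitute $B=XX^T$ into the part of (2.1) of degree $l$ and average over $X$.

Let $X_1,\dots,X_r$ be the columns of $X$. They are independent, and $\E|X_q|^{2m}\ge(\E|X_q|^2)^m=1$. Moreover,
\[
\Tr(XX^T)^m=\Tr(X^TX)^m\ge\sum_{q=1}^r|X_q|^{2m}.
\]
Therefore $\E P_{\bar l}(XX^T)\ge r^k$. The other partitions contribute non-negative amounts, so the average is at least $c_{\bar l}\,r^k$.

On the other hand, the average is the sum of the expected traces of all words with $l$ letters $XX^T$ and $2s-l$ letters $G$. Expand $\E\Tr H^{2s+l}$ as a sum over closed walks. Each word accounts for the walks that lie outside $\{1,\dots,n\}$ at a prescribed set of times, and different words give different sets of times. Every walk has non-negative weight. Hence
\[
c_{\bar l}\,r^k\le\E\Tr H^{2s+l}.
\]

By Wick's formula, $n^j\,\E\Tr H^{2j}$ is a polynomial in the dimension $n+r$, of degree $j+1$ and with non-negative coefficients. For $2j=2s+l$ we have $j+1\le3s$. Using Lemma 2.2, we get
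\[
\E\Tr H^{2s+l}\le(1+r/n)^{3s}M_{2s+l}\le\ee^{6k}C^lM_{2s}.
\]
Since $k\le l$ and $r\ge k/\rho$, the lemma follows. \done

\head{Lemma 2.4.} {\it There is an absolute constant $C_1$ such that, for $s\le n$ and all $\alpha$,}
\[
0\le\Phi_\alpha\le M_{2s}\,C_1^{|\alpha|}\,\rho^{\nu(\alpha)}\,\frac{\prod_id_i^{d_i/2}}{\prod_e\alpha_e!}.
\]

\pf Let $l=|\alpha|\ge1$, and let $[B^\alpha]$ denote the extraction of a coefficient. Only partitions with $k\ge\nu(\alpha)$ parts contribute to $\Phi_\alpha$. By Lemma 2.3,
\[
\Phi_\alpha\le C^l\rho^{\nu(\alpha)}M_{2s}\sum_{\bar l}\frac{[B^\alpha]P_{\bar l}}{k!}.
\tag{2.4}
\]
For small $B$ and independent standard Gaussian variables $g_i$,
\[
\exp\Big\{\sum_{m\ge1}\frac{\Tr B^m}{2m}\Big\}=\det(1-B)^{-1/2}=\E\exp\Big\{\sum_{i<j}B_{ij}g_ig_j+\frac12\sum_iB_{ii}g_i^2\Big\}.
\]
On the left, $P_{\bar l}$ appears with a coefficient at least $1/(k!\prod_i2l_i)\ge2^{-l}/k!$. On the right, the coefficient of $B^\alpha$ is at most $\prod_i\E g_i^{d_i}/\prod_e\alpha_e!$, and $\E g^d\le d^{d/2}$. This bounds the sum in (2.4) as required. \done

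\section{Estimates of the sum over multigraphs}

The law of $a$ enters our estimates only through the quantity
\[
\eps=\eps_{n,s}=\max_{2\le p\le s}\ \frac1p\Big[\Big(\frac sn\Big)^{p-1}V_{2p}\Big]^{1/p},
\tag{3.1}
\]
where $p$ is an integer. The term $p=2$ shows that
\[
\rho\le\rho V_4\le4\eps^2.
\tag{3.2}
\]
In this section we assume $\eps\le1/2$, so that $s\le n$. By Lemma 2.4, the term of (2.2) indexed by $\alpha$ has modulus at most $M_{2s}W(\alpha)$, where
\[
W(\alpha)=C_1^{|\alpha|}\,\rho^{\nu(\alpha)}\,n^{-|\alpha|/2}\prod_id_i^{d_i/2}\prod_e\frac{|h_e(\alpha_e)|}{\alpha_e!}.
\]
The weight $W$ is multiplicative over connected components.

\subsection{The weight of a connected multigraph}

\head{Lemma 3.1.} {\it If $\alpha$ is connected and admissible, with $v$ vertices and $|\alpha|=l$, then}
\[
W(\alpha)\le C^l\,\eps^{\max(2,\,l/3)}\,\rho^v\,s^{-l/2}\prod_id_i^{d_i/2}\prod_e\alpha_e^{-\alpha_e/2}.
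\]

\pf For $4\le m\le2s$ put $u_m=(m\eps)^{m/2}\rho^{1-m/2}$. By (3.1), $V_{2p}\le(p\eps)^p\rho^{1-p}$ for $2\le p\le s$. So $\E|a|^m\le u_m$ for even $m$. The same follows for odd $m$ from $\E|a|^m\le(V_{m-1}V_{m+1})^{1/2}$. By (3.2),
\[
\rho^{m/2-1}\le(2\eps)^{m-2}\le(2\eps)^{m/2},
\]
and hence $\E|g|^m\le m^{m/2}\le2^{m/2}u_m$. It follows that $|h_e(m)|\le C^mu_m$.

For the small multiplicities, $|h_e(3)|\le CV_4^{1/2}\le C\eps\rho^{-1/2}$ and $|h_e(2)|\le2$. For loops we multiply all these bounds by $4\eps^2/\rho\ge1$. Then every edge of $\alpha$ with multiplicity $m>0$ satisfies
\[
\frac{|h_e(m)|}{m!}\le C^m\,(m\rho)^{-m/2}\,\eps^{\omega_e}\times
\begin{cases}\rho,&\text{$e$ not a loop},\\1,&\text{$e$ a loop},\end{cases}
\]
where $\omega_e=1$ for a non-loop with $m=3$, and $\omega_e=\max(2,m/2)$ otherwise.

Clearly $\sum_e\omega_e\ge l/3$. Also $\sum_e\omega_e\ge2$, because a single triple non-loop is not an even multigraph. Finally, $\alpha$ has at least $v-1$ distinct non-loops. Together with $\rho^{\nu(\alpha)}=\rho$, they give a factor at most $\rho^v$. It remains to use $n\rho=s$. \done

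\subsection{Counting by degree sequences}

\head{Lemma 3.2.} {\it Let $\alpha$ run over the multigraphs with vertex set $\{1,\dots,v\}$, with $|\alpha|=l$, and with no multiplicity equal to $1$. Then}
\[
\sum_\alpha\ \prod_id_i^{d_i/2}\prod_e\alpha_e^{-\alpha_e/2}\le C^l\,l^{l/2}.
\]

\pf The degree sequence is a composition of $2l$, so there are at most $4^l$ such sequences. Fix one, and put $x_e=d_id_j/l$ for $e=\{i,j\}$. Then $\sum_ex_e\le4l$, and the summand equals
\[
l^{l/2}\prod_e(x_e/\alpha_e)^{\alpha_e/2}.
\]
We now keep the numbers $x_e$ fixed and sum over all $\alpha_e\in\{0,2,3,\dots\}$ independently. For $m=2j$ we have $(x/m)^{m/2}\le x^j/j!$. For $m=2j+1$ we have $(x/m)^{m/2}\le x^j/j!+x^{j+1}/(j+1)!$. Therefore
\[
1+\sum_{m\ge2}(x/m)^{m/2}\le1+3(\ee^x-1)\le\ee^{3x},\qquad x\ge0,
\]
and the product over $e$ is at most $\ee^{12l}$. \done

\head{Lemma 3.3.} {\it Let $\Sigma$ be the sum of $W(\alpha)$ over the connected admissible multigraphs, and let $\Sigma'$ be the same sum without the elementary ones. If $\eps\le c$, then}
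\[
\Sigma\le C\eps^2,\qquad\Sigma'\le Cs^{-1/2}.
\]

\pf Every degree of an admissible multigraph is even and at least $3$, hence at least $4$. So $v\le l/2$. Equality means that all degrees equal $4$, which for connected $\alpha$ happens only in the elementary cases.

There are at most $n^v/v!$ vertex sets of size $v$. By Lemmas 3.1 and 3.2, the multigraphs with given $l$ and $v$ contribute at most
\[
C^l\eps^{\max(2,l/3)}\,\frac{s^{v-l/2}\,l^{l/2}}{v!}
=C^l\eps^{\max(2,l/3)}\,\frac{l^v}{v!}\Big(\frac ls\Big)^{l/2-v}
\le(2\ee C)^l\eps^{\max(2,l/3)}\Big(\frac l{2s}\Big)^{l/2-v}.
\]
Since $l\le2s$, the last factor is at most $1$. In the non-elementary case it is at most $(l/2s)^{1/2}$. Summation over $v\le l/2$ and over $l$ gives both bounds when $c$ is small. \done

\section{Universality of the moments}

\subsection{Main results}

\head{Theorem 4.1.} {\it There are absolute constants $c,C>0$ with the following property. For every ensemble (1.1) and all $n,s\ge2$ such that $\eps_{n,s}\le c$,}
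\[
\Big|\frac{m_{2s}}{M_{2s}}-1\Big|\le C\,\eps_{n,s}^2
=C\max_{2\le p\le s}\frac1{p^2}\Big[\Big(\frac sn\Big)^{p-1}V_{2p}\Big]^{2/p}.
\]

\head{Theorem 4.2.} {\it Let $s_n$ be integers with $2\le s_n=o(n)$. The law of $a$ may depend on $n$. The following statements are equivalent, where $K$ runs over the positive integers.}
\begin{itemize}
\item[(a)] {\it For every $K$, $\ \max_{2\le s\le Ks_n}|m_{2s}/M_{2s}-1|\to0$.}
\item[(b)] $\sup_K\limsup_{n\to\infty}\big(m_{2Ks_n}/n\big)^{1/(Ks_n)}<\infty$.
\item[(c)] {\it For every $K$, $\ \eps_{n,Ks_n}\to0$.}
\end{itemize}

\head{Corollary 4.1.} {\it Let the law of $a$ be fixed.}
\begin{itemize}
\item[(i)] {\it We have $m_{2s}/M_{2s}\to1$ for every sequence $s=o(n)$ if and only if $a$ is sub-Gaussian. If $V_{2p}\le(Kp)^p$ for all $p$, then $|m_{2s}/M_{2s}-1|\le CK^2s/n$ for $s\le cn/K^2$.}
\item[(ii)] {\it Let $0<\gamma<1$. We have $m_{2s}/M_{2s}\to1$ for every sequence $s=O(n^\gamma)$ if and only if}
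\[
\lim_{x\to\infty}x^{-2\gamma}\log\Pb\{|a|>x\}=-\infty.
\tag{4.1}
\]
\end{itemize}

\noindent{\it Remarks.}

1. The regime of (1.2) is $\gamma=2/3$. There, boundedness and symmetry are replaced by the optimal condition (4.1) with exponent $4/3$, and the upper bound is replaced by an asymptotic equality.

2. If $|a|\le U_n$, then $\rho^{p-1}V_{2p}\le\rho V_4\,(\rho U_n^2)^{p-2}$. So $\eps_{n,s}\to0$ whenever $\rho V_4\to0$ and $\rho U_n^2=O(1)$. For $s=O(n^{2/3})$ it suffices that $U_n=O(n^{1/6})$ and $V_4=o(n^{1/3})$. In \cite{K1} the law is symmetric, it has more than twelve moments, and $U_n=n^{1/6-\delta}$.

3. Consider a dilute matrix: a fixed bounded variable is kept with probability $d/n$ and then normalized. Then $\eps_{n,s}^2=O(s/d)$ for $s\le d$, so the moments are universal for all $s=o(d)$. The paper \cite{K2} treats $s=O(n^{2/3})$ and $d\ge n^{2/3+\delta}$.

\subsection{Proof of Theorem 4.1}

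The components of an admissible multigraph are admissible. Hence the admissible multigraphs with $j$ components have total weight at most $\Sigma^j/j!$. By Lemmas 2.1, 2.4 and 3.3,
\[
|m_{2s}/M_{2s}-1|\le\ee^{\Sigma}-1\le C\eps^2 .
\]
This proves the theorem. \done

\subsection{Necessity and the proof of Theorem 4.2}

\head{Lemma 4.1.} {\it If $2\le s\le n$, then $\eps_{n,s}\le4\ee\,(m_{2s}/n)^{1/s}$.}

\pf Let $Y=n^{-1}\sum_{j=2}^na_{1j}^2$. Since $\Tr A^{2s}\ge\sum_i((A^2)_{ii})^s$, we have
\[
m_{2s}\ge n\,\E Y^s\ge n^{1-s}V_{2s}.
\tag{4.2}
\]
Given $2\le p\le s$, put $q=\lfloor s/p\rfloor\ge s/(2p)$. Keeping only some terms of the multinomial expansion, we get
\[
\E Y^{pq}\ge n^{-pq}\binom{n-1}q\frac{(pq)!}{(p!)^q}V_{2p}^q\ge\Big(\frac n{2q}\Big)^q\Big(\frac q{\ee n}\Big)^{pq}V_{2p}^q .
\]
Therefore
\[
(m_{2s}/n)^{1/s}\ge(\E Y^{pq})^{1/(pq)}\ge\frac1{2\ee}\Big(\frac qn\Big)^{1-1/p}V_{2p}^{1/p}\ge\frac{\rho^{1-1/p}V_{2p}^{1/p}}{4\ee p}.
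\]
Taking the maximum over $p$ proves the lemma. \done

The quantity $\eps_{n,s}$ increases with $s$, so (c) implies (a) by Theorem 4.1. Lemma 2.2 shows that (a) implies (b). Finally, (3.1) gives $\eps_{n,Ls}\ge\sqrt L\,\eps_{n,s}$ for every positive integer $L$. Under (b), Lemma 4.1 bounds $\limsup_n\eps_{n,LKs_n}$ by a constant independent of $L$. Letting $L\to\infty$, we obtain (c). \done

\subsection{Proof of Corollary 4.1}

(i) If $V_{2p}\le(Kp)^p$ and $s\le n$, then $\eps_{n,s}\le K\sqrt\rho$, and Theorem 4.1 applies.

Suppose that $a$ is not sub-Gaussian. If some $V_{2s}$ is infinite, then so is $m_{2s}$. Otherwise $V_{2s}^{1/s}/s\to\infty$ along a subsequence. Along it, take $n=\lfloor V_{2s}^{1/s}/(2C_0^2)\rfloor$. Then $s=o(n)$, while (4.2) and Lemma 2.2 give $m_{2s}\ge2^sM_{2s}$.

(ii) By Markov's inequality in one direction and integration of the tail in the other, (4.1) is equivalent to $V_{2p}^{1/p}=\eta_p\,p^{1/\gamma}$ with $\eta_p\to0$.

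Assume this, and let $s\le Kn^\gamma$ with $K\ge1$. Then $\rho\le K^{1/\gamma}s^{1-1/\gamma}$, and $s^{1-1/p}\ge p^{1-1/p}\ge p/2$ for $p\le s$. So the $p$-th term of (3.1) satisfies
\[
\eta_p\,p^{1/\gamma-1}\rho^{1-1/p}\le\eta_p\,K^{1/\gamma}\big(p\,s^{1/p-1}\big)^{1/\gamma-1}\le(2K)^{1/\gamma}\eta_p .
\]
For each fixed $p$ this term tends to zero, since $\rho\to0$. Hence $\eps_{n,s}\to0$.

Conversely, assume universality and take $n=\lceil(s/K)^{1/\gamma}\rceil$. By (4.2) and Lemma 2.2, $V_{2s}^{1/s}\le2C_0^2n$ for large $s$. Thus $\limsup_s\eta_s\le2C_0^2K^{-1/\gamma}$ for every $K$. \done

\section{Moments of order proportional to the dimension}

\subsection{The limit and the scheme of the proof}

\head{Theorem 5.1.} {\it Let the law of $a$ be fixed, with $V_4<\infty$, and let $\Lambda$ be given by (1.4). Consider the statement}
\[
m_{2s}/M_{2s}\to\ee^{\Lambda(\tau)}\quad\text{\it whenever }n\to\infty\text{\it\ and }s/n\to\tau.
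\tag{5.1}
\]
\begin{itemize}
\item[(i)] {\it If $V_{2p}\le(Kp)^p$ for all $p$, then (5.1) holds for $0<\tau<c/K^2$, where $c>0$ is an absolute constant.}
\item[(ii)] {\it If $a$ is sharp sub-Gaussian, then (5.1) holds for every $\tau>0$.}
\item[(iii)] {\it If $a$ is not sharp sub-Gaussian, then for all large $\tau$ the ratio $m_{2s}/M_{2s}$ grows at least exponentially in $n$.}
\end{itemize}

\noindent{\it Remarks.}

1. As $\tau\to0$,
\[
\Lambda(\tau)=\kappa_4(\tau+\tau^2)+(\sigma^2-2)(\tau+\tau^2/2)+O(\tau^3).
\]
So universality fails for all small $\tau>0$, unless $\kappa_4=0$ and $\sigma^2=2$. The error term in (1.3) cannot be improved in general.

2. For Rademacher entries and $\sigma=1$, the number $n^sm_{2s}$ counts the closed paths of $2s$ steps on $\{1,\dots,n\}$ that pass each edge an even number of times. Corollary 4.1 and part (ii) give the asymptotics of this number in terms of $M_{2s}$ for all $s=O(n)$.

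\medskip
We first find how a perturbation of finite rank changes the Gaussian moments. This identifies the terms of (2.2) whose components are elementary, and (i) follows from Lemma 3.3. For large $\tau$ that lemma is not available. We then interpolate between $G$ and $A$ and bound all derivatives along the interpolation by means of Stahl's theorem.

Define $\theta>1$, $x>2$ and $t>0$ by
\[
\theta^2-\theta^{-2}=4\tau,\qquad x=\theta+\theta^{-1},\qquad t=\frac{\theta-\theta^{-1}}2=\frac{2\tau}x .
\]
For symmetric $B$ with $\|B\|<1/\theta$, put
\[
D(B)=\det(1-B/\theta)^{1/2}\,\det(1-\theta B)^{-1/2}.
\]

\subsection{Perturbations of finite rank}

\head{Lemma 5.1.} {\it Let $\varphi_n(\lambda)=\lambda_+^{2s}$ with $s/n\to\tau$, or $\varphi_n(\lambda)=\ee^{nt_n\lambda}$ with $t_n\to t$. There is $b=b(\tau)\in(0,1/(2\theta))$ such that, for every fixed $r$,
\[
\frac{\E\Tr\varphi_n(G+B)}{\E\Tr\varphi_n(G)}=D(B)+o(1)
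\]
uniformly over real symmetric $B$ of rank at most $r$ with $\|B\|\le b$.}

\pf Let $\mu_{sc}$ be the semicircle law on $[-2,2]$ and $U(\lambda)=\int\log|\lambda-y|\,\mu_{sc}(dy)$. Recall that
\[
U(\lambda)-\frac{\lambda^2}4=-\frac12-I(\lambda),\qquad I(\lambda)=\frac12\int_2^{\max(2,|\lambda|)}\sqrt{y^2-4}\,dy .
\]
We have $U'(x)=1/\theta$ and $I'(x)=t$. Hence $x$ is the unique maximum point of each of the concave functions $t\lambda-I(\lambda)$ and $2\tau\log\lambda_+-I(\lambda)$.

Let $R_B$ be the mean density of eigenvalues of $G+B$, of total mass $n$. Write a symmetric matrix as $\lambda uu^T+N$, where $u$ is a unit eigenvector and $N$ acts on $u^\perp$. The Jacobian of this change of variables is proportional to $|\det(\lambda-N)|$. Inserting the Gaussian density gives
\[
R_B(\lambda)=z_n\ee^{-n\lambda^2/4}\,\E\Big[\ee^{\Xi}\,\big|\det(\lambda-G'-B_u)\big|\Big],
\tag{5.2}
\]
\[
\Xi=\frac n2\big(\lambda u^TBu-|Bu|^2\big)+\frac n4(u^TBu)^2
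\]
(for $B=0$, cf.\ \cite{F}). Here $z_n$ depends only on $n$, and $u$ is uniform on the sphere. The matrix $B_u$ is the compression of $B$ to $u^\perp$, and $G'$ is an independent copy of the $(n-1)\times(n-1)$ corner of $G$.

Note that $\int\varphi_nR_0\ge1$. By (2.3), there is $L=L(\tau)>x+1$ such that $\int_{|\lambda|>L}\varphi_nR_B\le\ee^{-n}$ for $\|B\|\le1$ and large $n$. Choose $b>0$ with $Lb+b^2\le1/2$ and $3b<x-2$. All estimates below are uniform in $|\lambda|\le L$ and in $B$.

\medskip
{\it The exponential factor.} Let $\Pi$ be the projection on the range of $B$. Then $\Xi\le n|\Pi u|^2/4$. By Jensen's inequality, the moments of $n|\Pi u|^2$ do not exceed those of a $\chi^2$ variable with $r$ degrees of freedom. So $\ee^\Xi$ is uniformly integrable. Since $\sqrt n\,\Pi u$ is asymptotically standard Gaussian,
\[
\E\ee^{\Xi}=\det(1-\lambda B+B^2)^{-1/2}+o(1).
\tag{5.3}
\]

{\it A rough bound for the determinant.} Let $Q$ be symmetric, of rank at most $r$ and norm at most $b$. For $\eta>0$, the function $f(y)=\log\max(|\lambda-y|,\eta)$ is $\eta^{-1}$-Lipschitz. Hence
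\[
\log|\det(\lambda-G'-Q)|\le\Tr f(G')+rb/\eta .
\]
The variable $\Tr f(G')$ has mean $n\int f\,d\mu_{sc}+o(n)$, and it is a $\sqrt2/\eta$-Lipschitz function of standard Gaussian variables. Applying Gaussian concentration and then letting $\eta\to0$, we get
\[
\big(\E\det(\lambda-G'-Q)^2\big)^{1/2}\le\ee^{nU(\lambda)+o(n)}.
\tag{5.4}
\]
In particular, $R_B(\lambda)\le z_n\ee^{-n/2-nI(\lambda)+o(n)}$.

\medskip
{\it The determinant near $x$.} Let $\lambda\in J=[x-b,x+b]$. The mean characteristic polynomial $\pi_m$ of the $m\times m$ corner of $G$ is a rescaled Hermite polynomial, and $\pi_m'=m\pi_{m-1}$. For $m=n-O(1)$, its zeros lie in $(-2,2)$ and their distribution tends to $\mu_{sc}$. So $n^{-1}\log\pi_m\to U$ on $J$ with all derivatives, and $\pi_{m-1}/\pi_m\to U'$.

By orthogonal invariance we may take $Q$ diagonal, with entries $q_1,\dots,q_r,0,\dots,0$. Then
\[
\E\det(\lambda-G'-Q)=\sum_{T\subset\{1,\dots,r\}}\pi_{n-1-|T|}(\lambda)\prod_{i\in T}(-q_i)
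=\pi_{n-1}(\lambda)\big[\det(1-U'(\lambda)Q)+o(1)\big].
\]
The random determinant is positive unless $\|G'\|>2+b$. By (2.3), (5.4) and the Cauchy--Schwarz inequality, the same asymptotics therefore hold for its absolute value. For $Q=B_u$ and $w=U'(\lambda)$, Cramer's rule gives
\[
\det(1-wB_u)=\det(1-wB)\;u^T(1-wB)^{-1}u=\det(1-wB)\big(1+O(|\Pi u|^2)\big).
\]
Together with (5.2) and (5.3), this shows that on $J$
\[
R_B(\lambda)=z_n\ee^{-n\lambda^2/4}\pi_{n-1}(\lambda)\Big[\frac{\det(1-U'(\lambda)B)}{\det(1-\lambda B+B^2)^{1/2}}+o(1)\Big].
\tag{5.5}
\]

At $\lambda=x$ the fraction equals $D(B)$, because $1-xB+B^2=(1-\theta B)(1-B/\theta)$. By the rough bound and by (5.5) for $B=0$, the integral of $\varphi_nR_B$ outside any neighbourhood of $x$ is exponentially smaller than $\int\varphi_nR_0$. The lemma follows. \done

For a set $S$ of edges and $y\in\mathbb C^S$, let $B(y)$ be the symmetric matrix with entries $y_e$ on $S$ and zeros elsewhere. Let $\beta=\beta(S)$ be the multigraph with multiplicity $4$ on the non-loops of $S$ and $2$ on its loops. We say that $S$ has \emph{type} $(j_1,j_2)$ if it has $j_1$ non-loops and $j_2$ loops. It is \emph{separated} if no two of its edges share a vertex.

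For a fixed type, the number of sets $S$ is
\[
(1+o(1))\,\frac{(n^2/2)^{j_1}\,n^{j_2}}{j_1!\,j_2!},
\tag{5.6}
\]
and all but a fraction $O(1/n)$ of them are separated. For separated $S$, the function $D(B(y))$ is a product over the edges. A non-loop contributes $\big(\frac{1-y_e^2/\theta^2}{1-\theta^2y_e^2}\big)^{1/2}$, and a loop contributes $\big(\frac{1-y_e/\theta}{1-\theta y_e}\big)^{1/2}$. So the coefficient of $y^\beta$ is $D_4^{j_1}D_2^{j_2}$, where
\[
D_4=\frac{\theta^4-\theta^{-4}}4+\frac{(\theta^2-\theta^{-2})^2}8,\qquad
D_2=\frac{\theta^2-\theta^{-2}}4+\frac{(\theta-\theta^{-1})^2}8 .
\]
Since $\theta^2+\theta^{-2}=2\sqrt{1+4\tau^2}$, we have
\[
\Lambda(\tau)=\tfrac12\kappa_4D_4+(\sigma^2-2)D_2 .
\tag{5.7}
\]

\subsection{Proof of part (i)}

We have $\eps_{n,s}\le K\sqrt\rho$, so Lemma 3.3 applies for large $n$. Divide (2.2) by $M_{2s}$. The multigraphs with a non-elementary component contribute at most $\Sigma'\ee^\Sigma=o(1)$. The others have the form $\beta(S)$ with $S$ separated.

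Fix the type of $S$. By Lemma 5.1 and the symmetry of the law of $G$,
\[
\Phi(B(y))/M_{2s}\to\tfrac12\big[D(B(y))+D(-B(y))\big],\qquad y\in[-b,b]^S .
\]
The polynomials on the left have non-negative coefficients, so they are uniformly bounded on the polydisc of radius $b$. By Vitali's theorem their coefficients converge. Since $|\beta|$ is even, $\Phi_\beta/M_{2s}\to D_4^{j_1}D_2^{j_2}$. By (5.6), the total contribution of this type tends to
\[
\frac{(\kappa_4D_4/2)^{j_1}\,\big((\sigma^2-2)D_2\big)^{j_2}}{j_1!\,j_2!}.
\]
The terms with $j_1+j_2=j$ are dominated by $\Sigma^j/j!\le C^j/j!$. So we may sum these limits, and (5.7) gives (5.1). \done

\subsection{Gaussian domination}

Stahl's theorem \cite{St} states that, for Hermitian matrices $P$ and $Q$, there is a positive compactly supported measure $\mu$ such that
\[
\Tr\ee^{P+yQ}=\int_{\mathbb R}\ee^{yw}\,\mu(dw),\qquad y\in\mathbb C .
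\tag{5.8}
\]
(It is usually stated for semidefinite $Q$. Adding a multiple of the identity to $Q$ gives the general case.) In particular, $|\Tr\ee^{P+\mathrm iQ}|\le\Tr\ee^P$.

Call a real symmetric random matrix $X$ \emph{dominated} if its entries $X_e$ are independent and $\E\ee^{wX_e}\le\E\ee^{wG_e}$ for all $e$ and all real $w$. If $a$ is sharp sub-Gaussian, then $A$ is dominated. This property is preserved when some entries are set to zero, and when the laws of the entries are mixed with those of $G$.

Given $t_n\to t$, put $F(X)=\Tr\ee^{nt_nX}$ and $Z=\E F(G)$.

\head{Lemma 5.2.} {\it Fix $r\ge1$ and $0<\delta\le b/2$. For large $n$, the following bounds hold for every dominated $X$, every edge $e$, and every complex symmetric $B$ such that $\re B$ has rank at most $r$:}
\[
\E|F(X+B)|\le2^rZ\qquad\text{\it if }\ \|\re B\|\le b,
\tag{5.9}
\]
\[
\E\big[|F(X+B)|\,\mathbf 1\{|X_e|>\delta\}\big]\le2^{r+3}\ee^{-n\delta^2/4}Z\qquad\text{\it if }\ \|\re B\|\le b/2 .
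\tag{5.10}
\]

\pf Since $|F(X+B)|\le F(X+\re B)$, we may assume that $B$ is real. Let $w\in\mathbb R$. By (5.8), the function $F(X+B)\ee^{wX_e}$ is a positive mixture of exponentials in any one entry of $X$, when the other entries are fixed. Replacing the entries by Gaussian ones, one at a time, we obtain
\[
\E\big[F(X+B)\ee^{wX_e}\big]\le\E\big[F(G+B)\ee^{wG_e}\big].
\]
Take $w=0$. Then (5.9) follows from Lemma 5.1, because $D(B)\le3^{r/2}$.

For (5.10), use $\mathbf 1\{|X_e|>\delta\}\le\ee^{-n\delta^2/2}\sum_{w=\pm n\delta/2}\ee^{wX_e}$. The variance of $G_e$ is at most $2/n$. So the weight $\ee^{wG_e}$ produces a factor at most $\ee^{n\delta^2/4}$ and shifts $G_e$ by at most $\delta$. Now apply (5.9) with rank $r+2$. \done

\head{Lemma 5.3.} {\it If $a$ is sharp sub-Gaussian and $t_n\to t$, then $\E F(A)/Z\to\ee^{\Lambda(\tau)}$.}

\pf For $z\in[0,1]$, let each entry of $A(z)$ be taken, independently, from $A$ with probability $z$ and from $G$ otherwise. Put $f_n(z)=\E F(A(z))/Z$. This is a polynomial in $z$ with $f_n(0)=1$. Let $\Delta_e$ be the law of $A_e$ minus the law of $G_e$. Then
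\[
f_n^{(j)}(z)=j!\sum_{|S|=j}\int\psi(y)\prod_{e\in S}\Delta_e(dy_e),\qquad\psi(y)=\frac{\E F(X+B(y))}Z,
\tag{5.11}
\]
where $X$ is $A(z)$ with the entries in $S$ set to zero.

Fix $j\ge1$. The following estimates are uniform in $z$ and $S$. Put $b_S=b$ if $S$ is separated and $b_S=b/j$ otherwise. By (5.9), the entire function $\psi$ is bounded by $4^j$ on the polydisc of radius $b_S$. Hence its Taylor coefficients satisfy
\[
|\psi_\alpha|\le4^j\,b_S^{-|\alpha|}.
\tag{5.12}
\]

Let $\delta=b/(2j)\le b_S/2$. The measure $\prod_e|\Delta_e|$ is bounded by a sum of $2^j$ products of laws of the $A_e$ and $G_e$. By (5.10), restricting the integral in (5.11) to $[-\delta,\delta]^S$ therefore changes it by an exponentially small amount.

On this cube we integrate the Taylor series term by term. A sharp sub-Gaussian law has $\E a^3=0$. So for a non-loop, the truncated moments of $\Delta_e$ of orders $0,\dots,3$ are exponentially small, and the moment of order $4$ is $(\kappa_4+o(1))n^{-2}$. Moreover,
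\[
\sum_{m\ge5}b_S^{-m}\int_{|y|\le\delta}|y|^m\,|\Delta_e|(dy)\le2b_S^{-5}\int|y|^5\,|\Delta_e|(dy)=O(n^{-5/2}).
\]
For a loop, the moments of orders $0$ and $1$ are exponentially small, the moment of order $2$ is $(\sigma^2-2+o(1))/n$, and the higher ones contribute $O(n^{-3/2})$ in the same way. By (5.12), for $S$ of type $(j_1,j_2)$ the integral in (5.11) equals
\[
n^{-2j_1-j_2}\big[\kappa_4^{j_1}(\sigma^2-2)^{j_2}\,\psi_\beta+o(1)\big].
\]
Using (5.6), we conclude that
\[
f_n^{(j)}(z)=\sum_{j_1+j_2=j}\binom j{j_1}(\kappa_4/2)^{j_1}(\sigma^2-2)^{j_2}\,\psi_\beta+o(1),
\tag{5.13}
\]
where $\psi_\beta$ refers to any separated set of type $(j_1,j_2)$. For such sets $b_S=b$ does not depend on $j$. So there is a constant $C_2$, independent of $j$, such that
\[
\limsup_{n\to\infty}\ \sup_{z\in[0,1]}|f_n^{(j)}(z)|\le C_2^{\,j}.
\]

Now let $z=0$, let $S$ be separated, and let $y\in[-b/4,b/4]^S$. Writing $G_S=(G_e)_{e\in S}$, we have
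\[
Z^{-1}\E F(G+B(y))=\E\psi(y+G_S)=\psi(y)+o(1).
\]
Indeed, (5.10) discards the event that some $|G_e|$ with $e\in S$ exceeds $b/4$, and by (5.12) the functions $\psi$ are uniformly Lipschitz on $[-b/2,b/2]^S$. Lemma 5.1 and Vitali's theorem now give $\psi_\beta\to D_4^{j_1}D_2^{j_2}$. By (5.13) and (5.7), $f_n^{(j)}(0)\to\Lambda(\tau)^j$.

Taylor's formula yields
\[
\limsup_{n\to\infty}\Big|f_n(1)-\sum_{i<j}\frac{\Lambda(\tau)^i}{i!}\Big|\le\frac{C_2^{\,j}}{j!}.
\]
It remains to let $j\to\infty$. \done

\subsection{Proof of part (ii)}

We pass from exponentials to powers. Let $x_n$ maximize $2s\log\lambda-n\lambda^2/4+\log\pi_{n-1}(\lambda)$ on $J$, and put $t_n=2s/(nx_n)$. Then $x_n\to x$ and $t_n\to t$. For large $n$, the point $x_n$ is also the critical point of $nt_n\lambda-n\lambda^2/4+\log\pi_{n-1}(\lambda)$. The second derivative of this function on $J$ is $-n(I''(\lambda)+o(1))$.

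Weight the mean eigenvalue measure of $A$ by $\ee^{nt_n\lambda}$ and normalize it. Let $\mu_n^A$ be the resulting law of $\xi=\sqrt n(\lambda-x_n)$, and define $\mu_n^G$ in the same way. Fix a real $w$ and note that $t_n+w/\sqrt n\to t$. By the proof of Lemma 5.1, only $\lambda\in J$ matters for $\int\ee^{w\xi}d\mu_n^G$. Laplace's method applied to (5.5) with $B=0$ gives
\[
\int\ee^{w\xi}\,d\mu_n^G\to\exp\{w^2/(2I''(x))\}.
\]
Lemma 5.3, applied to $t_n$ and to $t_n+w/\sqrt n$, gives the same limit for $\mu_n^A$. So both laws converge weakly to the same Gaussian law.

Finally, write
\[
\lambda_+^{2s}=x_n^{2s}\,\ee^{nt_n(\lambda-x_n)}\,\chi_n(\xi).
\]
Then $0\le\chi_n\le1$, and $\chi_n(\xi)\to\exp(-\tau\xi^2/x^2)$ locally uniformly. Hence
\[
\frac{\E\Tr A_+^{2s}}{\E\Tr G_+^{2s}}=\frac{\E F(A)}Z\cdot\frac{\int\chi_n\,d\mu_n^A}{\int\chi_n\,d\mu_n^G}\to\ee^{\Lambda(\tau)}.
\]
The same argument applies to $-A$, and adding the two results gives (5.1). \done

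\subsection{Proof of part (iii)}

We use a block of size of order $\sqrt n$, as in \cite{AGH}. Let $I_a$ be the Legendre transform of $w\mapsto\log\E\ee^{wa}$. Since $a$ is not sharp sub-Gaussian, convex duality gives $y\ne0$ and $\eta\in(0,1)$ such that $I_a(y)\le(1-\eta)y^2/2$. Replacing $a$ by $-a$ if necessary, we may assume that $y>0$.

Fix $\lambda>0$ and put $q=\lfloor\lambda\sqrt n/y\rfloor$. By Cram\'er's theorem \cite{DZ}, the average of the $a_{ij}$ over $i<j\le q$ is at least $y$ with probability at least $\exp\{-n(1-\eta)\lambda^2/4+o(n)\}$. Let $u$ be the unit vector that is constant on $\{1,\dots,q\}$ and zero elsewhere. On this event, the off-diagonal part of $u^TAu$ is at least $\lambda-o(1)$. The diagonal part is independent of it and tends to zero in probability. Therefore
\[
\liminf_{n\to\infty}m_{2s}^{1/(2s)}\ge\sup_{\lambda>0}\lambda\,\ee^{-(1-\eta)\lambda^2/(8\tau)}=2\sqrt{\frac\tau{\ee(1-\eta)}} .
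\]
On the other hand, (2.3) gives $\E(\|G\|-2)_+^{2s}\le2(4/n)^ss!$, and so
\[
\limsup_{n\to\infty}M_{2s}^{1/(2s)}\le2+2\sqrt{\tau/\ee}.
\]
The first bound exceeds the second for large $\tau$. This completes the proof of Theorem 5.1. \done

\section{Appendix}

The Tracy--Widom upper tail bound with the sharp constant was proved for Wigner matrices in \cite{EX} for deviations $yn^{-2/3}$ with $y=O((\log n)^{2/3})$. Corollary 4.1 gives the sharp exponent for the spectral norm in the rest of the moderate deviation range.

\head{Theorem 6.1.} {\it Let the law of $a$ be fixed and sub-Gaussian. If $(\log n)^{2/3}\ll y_n\ll n^{2/3}$, then}
\[
\Pb\{\|A\|\ge2+y_nn^{-2/3}\}=\exp\Big\{-\Big(\frac23+o(1)\Big)y_n^{3/2}\Big\}.
\tag{6.1}
\]

\pf For $G$, relation (6.1) holds whenever $1\ll y_n\ll n^{2/3}$. The lower bound is \cite[Theorem 1.3]{BBBK}. For the upper bound, \cite[Theorem 1.1]{BBBK} bounds the tail of the largest GUE eigenvalue in this range by $\exp\{-(4/3+o(1))y_n^{3/2}\}$. By \cite{FR}, this eigenvalue is distributed as the second largest point in the union of two independent GOE spectra of sizes $n$ and $n+1$, with the same variances. So the square of the GOE tail is at most the GUE tail. In addition, \cite{LR} and (2.3) give $\Pb\{\|G\|\ge2+y\}\le C\ee^{-ny^{3/2}/C}$ for all $y>0$.

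Put $\delta_n=y_nn^{-2/3}$, $r_n=y_n^{3/2}$ and $Y_A=2\delta_n^{-1}\log\max(1,\|A\|/2)$, and define $Y_G$ in the same way. The facts above and Varadhan's lemma \cite{DZ} give
\[
r_n^{-1}\log\E\ee^{wr_nY_G}\to\sup_{u\ge0}\big(wu-\tfrac23u^{3/2}\big)=w^3/3,\qquad w>0 .
\tag{6.2}
\]
When $s=wr_n/\delta_n=wn\sqrt{\delta_n}$ is an integer,
\[
\max\big(1,\,n^{-1}4^{-s}m_{2s}\big)\le\E\ee^{wr_nY_A}\le1+4^{-s}m_{2s},
\]
and likewise for $G$. Here $s=o(n)$ and $\log n=o(r_n)$. By Corollary 4.1, (6.2) therefore holds for $Y_A$ too. The rounding of $s$ is harmless, because both sides of (6.2) increase with $w$ and the limit is continuous.

In particular $Y_A\to0$ in probability. Since $Y_A\ge0$, the corresponding limit for $w\le0$ equals zero. The function $w_+^3/3$ is differentiable, so by the G\"artner--Ellis theorem \cite{DZ} the variables $Y_A$ satisfy a large deviation principle with speed $r_n$ and rate $\frac23u^{3/2}$ on $[0,\infty)$. The event in (6.1) is $\{Y_A\ge1+o(1)\}$, and the theorem follows. \done

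\end{document}
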